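\documentclass[pre,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\mx}{{\text{max}}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tN}{\tilde N}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ind}{{\rm ind}\,}

\begin{document}

\title{Low rank perturbations and an upper bound for the level
   compressibility of the barrier billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a sum rule for a perturbation of rank one, by making a system
parameter complex, and use it to bound the number variance $\Sigma^2(L)$. For
the barrier billiard near level number $\cN$, we prove that the logarithmic
mean of $\Sigma^2(L)/L$ over $\cN^\alpha<L<\cN^{1/2}$ is asymptotically at most
$1/2$, for every $0<\alpha<1/2$. The variance is averaged over the energy and
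over an arbitrarily small range of aspect ratios. The constant is the one
predicted by periodic orbit theory. However, the bound holds for the exact
levels, it reaches windows far too short to be described by periodic orbits,
and it uses neither a diagonal approximation nor random phases. The matching
lower bound remains open.
\end{abstract}

\maketitle

Consider a quantum system which depends on a parameter $s$, together with a
perturbation of rank one. Suppose that a perturbed and an unperturbed level
never coincide while $s$ lies in the lower half of the complex plane. Then the
sum of the logarithms of their distances is a harmonic function of $s$. Its
mean along the real axis can be calculated at complex $s$, where the levels lie
on well separated ladders. We show that this leads to a bound for the number
variance, which requires no knowledge of individual levels or orbits.

We apply the method to the pseudointegrable~\cite{RB81} barrier billiard
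studied by Gorin and Wiersig~\cite{GW03}. This is a rectangle with sides $a$
and $b$, in which a wall of length $b/2$ rises from the midpoint of a side of
length $a$. As in Ref.~\cite{GW03}, we count only the states which are even
under reflection at the line of the wall. They live in a rectangle with sides
$a/2$ and $b$, with Neumann conditions on one half of a side of length $b$ and
Dirichlet conditions elsewhere. We write $N$ for the number of levels below the
wave number $k$, and $\cN=abk^2/(8\pi)-(a+b)k/(4\pi)+1/16$ for its Weyl
approximation.

The level compressibility $\chi$ is the limit of $\Sigma^2(L)/L$ for long
windows at high energy. It equals one for Poisson statistics, which for
rectangles is backed by theorems on the pair correlations~\cite{Sar97,EMM05}.
For the barrier billiard, a periodic orbit sum in the diagonal
approximation~\cite{BGS01} gives $\chi=1/2$~\cite{Wie02}; other barriers are
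treated in Ref.~\cite{Gir05}. Gorin and Wiersig computed $\Sigma^2(L)$ up to
$\cN=1.6\times10^7$, and found $\chi=0.5008(91)$ by extrapolation. More
recently, Bogomolny constructed an exact transfer matrix~\cite{Bog22a}. After
replacing its phases by independent random variables, he obtained $\chi=1/2$
for all positions and heights of the barrier, again in a diagonal
approximation~\cite{Bog22b}. The further arguments for semi-Poisson statistics
in Ref.~\cite{Bog25} are heuristic.

None of these results controls the exact spectrum in short windows. The
obstacle is diffraction. A family of orbits of length $\ell$ has a typical width
of order $1/\ell$, and the tip of the barrier blurs its edges over a distance
$\sqrt{\ell/k}$~\cite{BPS00}. By this rough estimate, periodic orbits describe
only the windows with $L\gg\cN^{1/3}$. At the highest energy of
Ref.~\cite{GW03} one has $\cN^{1/3}\approx250$, while the rise of the data
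towards $1/2$ takes place at $L\lesssim100$.

As we will prove below, the value $1/2$ is nevertheless an upper bound, down to
windows which are an arbitrarily small power of $\cN$. Let
$w(\cN/\cN_0,b/a)$ be any smooth non-negative weight, with compact support in
the open quadrant. Let $\Sigma^2(L)$ be the mean square deviation from $L$ of
the number of unfolded levels in $(\cN,\cN+L]$, averaged over $\cN$ and $b/a$
with this weight. Put $L_1=\cN_0^\alpha$ with $0<\alpha<1/2$, and let $L_\mx$ be
any fixed multiple of $\sqrt{\cN_0}$, the scale on which the variance
saturates~\cite{Ber85}. Then
\begin{equation}
\limsup_{\cN_0\to\infty}\;\frac{1}{\ln(L_\mx/L_1)}
\int_{L_1}^{L_\mx}\frac{\Sigma^2(L)}{L}\;\frac{dL}{L}\;\le\;\frac12\; .
\label{main}\end{equation}
The same mean equals one for Poisson statistics, and $1/2$ for semi-Poisson
statistics.

We first develop the method for a model with finitely many channels. Then we
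reduce the billiard to a sum of such models, up to perturbations of low rank,
and finally we add their contributions. Throughout, $K$ is a large parameter,
and $c,C$ are positive constants. A quantity is called {\em negligible} if it
can be made smaller than any given power of $1/K$. \\

The model has an even number $R$ of channels, $m=1,\ldots,R$. The index $j$
denotes an odd channel, $i$ an even one, and $e_m=(-1)^m$. The eigenvalues of
$X_1={\rm diag}(j)$ and $X_2={\rm diag}(i)$ interlace. Hence there are a vector
$p$ and an orthogonal matrix $A$ with
\begin{equation}
X_1+pp^T=A\,X_2A^T\; .
\label{rankone}\end{equation}
Taking the trace gives $|p|^2=R/2$. With $q=A^Tp$, the secular equation of this
perturbation gives $A_{ji}=p_jq_i/(i-j)$. Here $p_m$ (for odd $m$) and $q_m$
(for even $m$) are the positive square roots of
$\prod_{m'\ne m}|m-m'|^{-e_me_{m'}}$.

Given phases $\Phi_m$, let $z_m=\exp({\rm i}\Phi_m)$, $D_1={\rm diag}(z_j)$,
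$D_2={\rm diag}(z_i)$, and $u=p/|p|$. We define
\begin{gather}
U=D_1AD_2A^T\; ,\qquad F=\det(1-U)\; ,\nonumber\\
G=F\;u^T(1-U)^{-1}D_1u\; ,\qquad \tN=-\frac1\pi\,\im\ln F\; .
\label{defs}\end{gather}
The logarithm is the branch given by the power series in $U$, and real phases
are approached from above. The levels are the zeros of $F$, while $G$ is the
change of $F$ under the rank one perturbation $U\to U-D_1uu^T$. Products of
Cauchy matrices and phases of this kind occur in Refs.~\cite{Bog25,BGS09}.

The phases will depend on an energy $x$ and on $s$:
\begin{equation}
\Phi_m=\varphi(x-s\nu_m)\; ,\qquad \nu_m=(m_0+m)^2-m_0^2\; .
\label{phases}\end{equation}
We assume that $\varphi(\lambda)$ is holomorphic for $|\im\lambda|\le Y$ and
real on the real axis, and that there
\begin{equation}
\varphi(\lambda+P)=\varphi(\lambda)+2\pi J\; ,\qquad
\varphi'=\omega\,[1+o(1)]\; ,
\label{periodic}\end{equation}
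where $J$ is an integer and $\omega=2\pi J/P$. All parameters are bounded by
powers of $K$, and
\begin{equation}
R=o(m_0)\, ,\;\; Rm_0=o(Y)\, ,\;\; \omega m_0\ge c\, ,\;\; \omega Y\ge K^c\, .
\label{cond}\end{equation}
Put $n=RJ$, and choose $0<\delta_0\le P/n$ with $\delta_0=o(y_1)$. We will show
that for any normalized Gaussian $g$ of fixed width,
\begin{multline}
\int ds\,g(s)\int_0^P dx\int_{y_1}^\infty dy\;
\frac{[\tN(x+y)-\tN(x)]^2}{y^2}\\
\le[1+o(1)]\;n\Big(\frac12\ln R+\ln\frac{P}{n\delta_0}+C\Big)\; .
\label{model}\end{multline}
The constant depends on the width of $g$, but not on its center.

We begin with real $s$. Above the real $x$-axis $\|U\|<1$, and below it
$\|U^{-1}\|<1$. Thus all zeros $x_r$ of $F$ are real. Up to negligible errors,
$F=1$ on the line $\im x=Y$, and $F/\det(-U)=1$ on the line $\im x=-Y$. By the
argument principle there are $n$ zeros per period. On the real axis, the
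function $F\prod_mz_m^{-1/2}$ is real up to a constant factor. Therefore the
counting function of the zeros is $\bar N+\tN$ plus a constant, where
$\bar N=\sum_m\Phi_m/(2\pi)$. Let
\begin{equation}
\cR(s)=\sum_{r=1}^n\ln|G(x_r)|\; .
\label{res}\end{equation}
We may assume that the zeros are simple, since otherwise $\cR=-\infty$. Three
facts relate $\cR$ to the fluctuations.

First, integrate $\ln|F(x+{\rm i}\delta)|$, with $0<\delta\le P/n$, against
$d\bar N+d\tN$. The part with $d\bar N$ is negligible, as one sees by moving the
contour up to $\im x=Y$. For the same reason, the Fourier components of $\ln F$
with frequencies $t\le0$ are negligible. Hence $\ln|F|$ is determined by the
Fourier coefficients $\tN_t$ of $\tN$, and up to a negligible error
\begin{equation}
\sum_r\ln|F(x_r+{\rm i}\delta)|
=-\pi P\sum_t|t|\,e^{-|t|\delta}\,|\tN_t|^2\; .
\label{energy}\end{equation}

Second, write $v=\im x$, and consider
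$\partial_v\ln|F\prod_mz_m^{-1/2}|$. This function is harmonic for $0<v<Y$. It
vanishes on the real axis, except for a singularity $v/|x-x_r|^2$ at each zero.
At $v=Y$ it is close to $R\omega/2$, which exceeds $1/Y$. By the minimum
principle, it is at least $v/|x-x_r|^2$ everywhere. This gives
$\partial_v\ln|F(x_r+{\rm i}v)|\ge1/v-R\omega$. Since $R\omega\delta\le2\pi$,
\begin{equation}
\ln|F(x_r+{\rm i}\delta)|\ge\ln|\delta\,F'(x_r)|-2\pi\; .
\label{slope}\end{equation}

Third, $(1-U)^{-1}$ has a positive Hermitian part above the real axis. Its
residues are therefore ${\rm i}\Theta_r$, with matrices $\Theta_r\ge0$. A
contour integral along $\im x=\pm Y$ shows that $\sum_r\Theta_r$ is $P/(2\pi)$
times the unit matrix, up to a negligible error. The same argument applies to
$D_1^{-1}(1-U)^{-1}D_1$, whose residues are ${\rm i}D_1^\dagger\Theta_rD_1$. By
the Schwarz inequality, the numbers
\begin{equation}
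c_r=|G(x_r)/F'(x_r)|=|u^T\Theta_rD_1(x_r)u|
\end{equation}
satisfy $\sum_rc_r\le P$. Their geometric mean is thus at most $P/n$. Together
with Eqs.~(\ref{energy}) and (\ref{slope}), this yields
\begin{equation}
\pi P\sum_t|t|\,e^{-|t|\delta}\,|\tN_t|^2
\le-\cR+n\ln\frac{P}{n\delta}+Cn\; .
\label{amgm}\end{equation}
Now average over $0<\delta<\delta_0$. The mean of $\pi|t|e^{-|t|\delta}$ is at
least $[1-o(1)]\min(\pi|t|,4/y_1)$, and this minimum is an upper bound for
$\int_{y_1}^\infty4\sin^2(ty/2)\,dy/y^2$. By Parseval's identity,
Eq.~(\ref{model}) is therefore a consequence of the
{\em logarithmic sum rule}
\begin{equation}
\int ds\;g(s)\,\cR(s)=-\frac n2\ln R+O(n)\; .
\label{sumrule}\end{equation}

To prove the sum rule, we let $s$ become complex, with $\eta=-\im s$ bounded.
Evaluating a mean logarithm in this way is an idea used by Herman for Lyapunov
exponents~\cite{Her83}. The zeros of $F$ stay in the region
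$|\im x|\le|\eta|\nu_R=o(Y)$. Hence $\cR=\ln|\Xi|$, where
$\Xi(s)=\prod_rG(x_r,s)$ is holomorphic. For $\eta>0$, define the real number
$\xi$ by $\im x=-\eta\nu_\xi$. By Eqs.~(\ref{phases}) to (\ref{cond}),
\begin{equation}
\ln|z_m|=-\gamma\,(m-\xi)\,[1+o(1)]\; ,\qquad \gamma=2\eta\omega m_0\; ,
\label{moduli}\end{equation}
for $0\le\xi\le R+1$. All zeros of $F$ have $1\le\xi\le R$.

The key point is that {\em $\Xi$ has no zeros for $\eta>0$}. Suppose that
$F=G=0$. The matrix $Z=D_1^{-1}-AD_2A^T$ is symmetric, and $F$ and $G$ are
$\det D_1$ times $\det Z$ and $u^T{\rm adj}(Z)\,u$. Thus $Z$ has a null vector
$\psi$ with $p^T\psi=0$. Put $\phi=D_2A^T\psi$, so that
$A\phi=D_1^{-1}\psi$ and $A^T\psi=D_2^{-1}\phi$. Take the expectation value of
$X_1-\xi$ in the first of these vectors, and that of $X_2-\xi$ in the second.
Using Eq.~(\ref{rankone}) and adding, we find for $\Psi=(\psi,\phi)$
\begin{equation}
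\sum_m(m-\xi)(|z_m|^{-2}-1)\,|\Psi_m|^2=|p^T\psi|^2-|q^T\phi|^2\; .
\label{flux}\end{equation}
By Eq.~(\ref{moduli}), no term on the left is negative. At least one is
positive, because both $\psi$ and $\phi$ are nonzero. This contradicts
$p^T\psi=0$. Such properties of Lee--Yang type are familiar for the secular
determinants of quantum graphs~\cite{KS20}. Here the property concerns a
resultant, and it makes $\cR$ harmonic.

Next we calculate $\cR$ for $\eta_0\le\eta\le2\eta_0$, where $\eta_0$ is a large
constant. For a set $T$ of channels, let $z_T=\prod_{m\in T}z_m$. The
Cauchy--Binet formula and Cauchy's determinant give
\begin{gather}
F=\sum_T\pm\,\Pi_T\,z_T\; ,\qquad G=\frac2R\sum_T\pm\,\Pi_T\,z_T\; ,\nonumber\\
\Pi_T=\prod_{m\in T,\;m'\notin T}|m-m'|^{-e_me_{m'}}\; .
\label{expansion}\end{gather}
In $F$, the sets $T$ contain equally many odd and even channels. In $G$, they
contain one more odd channel. We claim that in the strip $l\le\xi\le l+1$, the
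set $[l]=\{1,\ldots,l\}$ dominates $F$ if $l$ is even, and $G$ if $l$ is odd.

Let $T$ be another set in the same sum, and let $T'$ be its symmetric
difference with $[l]$. Put $\sigma_m=1$ on $[l]$ and $\sigma_m=-1$ elsewhere.
The signs $\mu_m=-e_m\sigma_m$ add up to zero on $T'$, and
\begin{equation}
\ln\frac{\Pi_T}{\Pi_{[l]}}=\sum_{m\in T'}\mu_mV_m
+\sum_{m\ne m'\in T'}\mu_m\mu_{m'}\ln|m-m'|\; ,
\end{equation}
where $V_m=\sum_{m'\ne m}e_{m'}\sigma_{m'}\ln|m-m'|$. The sum $V_m$ consists of
at most three alternating series with monotonic terms. Each equals half the sum
of its end terms, up to $O(1)$. The outer ends give $\pm\frac12\ln m$ and
$\pm\frac12\ln(R+1-m)$, with signs that do not depend on $m$. Hence $V_m$ is a
constant plus $O(\ln(2+|m-l|))$, and the constant drops out. The double sum is
the logarithm of a squared Cauchy determinant with integer nodes. By Hadamard's
inequality it is at most $C|T'|$.

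The set $T'$ has at least two elements, and at most one of them is closer to
$\xi$ than $1/2$. Thus $\sum_{T'}|m-\xi|\ge\frac19\sum_{T'}(1+|m-l|)$. With
Eq.~(\ref{moduli}), the ratio of the two terms is at most
\begin{equation}
\prod_{m\in T'}(2+|m-l|)^C\,e^{-\gamma(1+|m-l|)/10}\; .
\end{equation}
Since $\gamma\ge c\eta_0$, the sum over all $T\ne[l]$ is less than $1/2$ if
$\eta_0$ is large enough. This proves the claim. In strip $l$, the respective
function equals its dominant term times $\exp\zeta_l$, where $\zeta_l$ is
holomorphic, periodic, and $|\zeta_l|\le1$.

It follows that the zeros of $F$ form ladders in the odd strips, with $2J$ zeros
per period in each. On ladder $l$ we have
\begin{equation}
\ln|G|=H_l+\ln(2\Pi_{[l]}/R)+O(1)\; ,\quad H_l=\ln|z_{[l]}|\; .
\end{equation}
To sum $H_l$ over the ladder, we use Green's formula. For periodic harmonic
functions $h_1,h_2$, let $2\pi\,\Omega(h_1,h_2)$ be the integral of
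$h_1\partial_vh_2-h_2\partial_vh_1$ along a horizontal period. For periodic
holomorphic $f$, integration by parts gives
\begin{equation}
\Omega(\ln|z_m|,\re f)=\frac1{2\pi}\,\re\!\int f\,d\Phi_m\; ,
\label{omega}\end{equation}
which equals $J$ for $f=1$. The required sum is $\Omega(H_l,\ln|F|)$ on the edge
$\xi=l$, minus the same on the edge $\xi=l+1$. On these edges
$\ln|F|=H_{l\mp1}+a_{l\mp1}$, with $a_l=\ln\Pi_{[l]}+\re\zeta_l$. All ladders
together give
\begin{equation*}
\sum_{l\;{\rm odd}}\Omega(H_l,H_{l-1}-H_{l+1})
+\sum_{l\;{\rm even}}\Omega(H_{l+1}-H_{l-1},a_l)\; ,
\end{equation*}
where $H_{-1}=H_{R+1}=0$. By Eq.~(\ref{omega}), and since
$\Pi_{[0]}=\Pi_{[R]}=1$, the second sum is
$2J\sum_{l\;{\rm even}}\ln\Pi_{[l]}+O(n)$. The first sum is $\im M(s)$, where
\begin{equation}
M(s)=\sum_{m<m'}\frac1{2\pi}\int(\Phi_{m'}-\Phi_m)\,d\Phi_m\; .
\end{equation}
This function is holomorphic, and real for real $s$.

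A pair of channels at distance $d$ is separated by $d$ of the sets $[l]$. With
$f(d)=d(R-d)\ln d$, we thus have
\begin{equation}
\sum_l\ln\Pi_{[l]}=-\sum_{d=1}^{R-1}(-1)^df(d)=\frac R4\ln R+O(R)\; .
\label{quarter}\end{equation}
Indeed, the alternating sum is half the sum of the second differences of $f$ at
odd $d$, and $f''=R/d-2\ln d-3$. The $R/2$ ladders each contribute a further
$2J\ln(2/R)$. Altogether, the function
\begin{equation}
h=\cR-\im M+\frac n2\ln R
\end{equation}
is $O(n)$ for $\eta_0\le\eta\le2\eta_0$, and harmonic for $0<\eta\le2\eta_0$. Its
gradient is then $O(n)$ on the line $\eta=3\eta_0/2$.

Between this line and the real axis, we apply Green's formula to $h$ and to
$-\im\!\int_0^sg$. The latter function is harmonic and decays like a Gaussian.
On the real axis it vanishes, and its $\eta$-derivative is $g$. For fixed $K$,
the function $\Xi$ is bounded, and bounded away from zero at $\eta=\eta_0$. By
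Jensen's formula its real zeros have bounded density, so they cause only
integrable singularities. We obtain $\int g\,h\,ds=O(n)$. This is
Eq.~(\ref{sumrule}), and Eq.~(\ref{model}) is proved. \\

To count the levels of the barrier billiard, put $K=\sqrt{\cN_0}$,
$\cE=k^2b^2$, and $s=\pi^2b^2/a^2$. We cut the half billiard across, at the
height of the tip. The transverse modes of the two parts are sines with wave
numbers $m\pi/a$, where $m$ is even along the barrier and odd beyond it. On its
way to the end wall and back, mode $m$ acquires the phase
\begin{equation}
\Phi_m=\sqrt{\cE-sm^2}\; .
\label{truephase}\end{equation}
It propagates if $m<m_+=\sqrt{\cE/s}$. Any trial function is the sum of one
which vanishes on the cut, and one which solves the Helmholtz equation on both
sides. The energy form has no cross terms between the two. Hence~\cite{Fri91}
\begin{gather}
N=\sum_{m<m_+}\lfloor\Phi_m/2\pi\rfloor+\ind\cK\; ,\nonumber\\
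\cK[f]=\sum_i\Lambda_if_i^2+\sum_j\Lambda_j(Sf)_j^2\; .
\label{count}\end{gather}
Here $\ind$ is the number of negative squares, and
$\Lambda_m=\Phi_m\cot(\Phi_m/2)$. The $f_i$ are the even mode coefficients on
the cut, with $\sum_iif_i^2<\infty$. For a suitable choice of signs, the overlap
matrix is
\begin{equation}
S_{ji}=\frac2\pi\Big(\frac1{i-j}+\frac1{i+j}\Big)\; .
\end{equation}
Equation~(\ref{count}) plays the role of the counting rule in Ref.~\cite{GW03}.
For evanescent modes, $2\le\Lambda_m\le Cm$.

A {\em block} is a set $I=\{m_0+1,\ldots,m_0+R\}$ of modes below $m_+-2$, with
$m_0$ and $R$ even. It carries a copy of the model~(\ref{defs}), with the
phases~(\ref{truephase}). We mark its quantities with the index $I$. Let
$\cK_I=C_2+A^TC_1A$, where $C_1$ and $C_2$ are the diagonal matrices of
$\cot(\Phi_m/2)$ for odd and even modes. One checks that
$\det({\rm i}\cK_I)=2^{R/2}F_I/\prod_m(1-z_m)$. For $|z_m|<1$, the matrix
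${\rm i}\cK_I$ has a positive Hermitian part. Following the argument of its
determinant from $z_m=0$ to the unit circle, we get
\begin{equation}
\sum_{m\in I}\Big\lfloor\frac{\Phi_m}{2\pi}\Big\rfloor+\ind\cK_I
=\sum_{m\in I}\Big(\frac{\Phi_m}{2\pi}-\frac14\Big)+\tN_I\; ,
\label{blockcount}\end{equation}
as in the scattering approach to quantization~\cite{DS92}.

Now take $B$ disjoint blocks, which cover all but $B'$ of the propagating modes.
We show that $\cK$ differs from the sum of the $\cK_I$ by a perturbation of low
rank. This rests on the small numerical rank of Cauchy matrices; see
Ref.~\cite{BT17}. The entries of $A$ can be written as
\begin{gather}
A_{ji}=\frac2\pi\;\frac{\rho(j)}{\rho(i)\,(i-j)}\; ,\nonumber\\
\rho(m_0+m)^2=\frac{\Gamma(\frac m2)\,\Gamma(\frac{R+2-m}2)}
{\Gamma(\frac{m+1}2)\,\Gamma(\frac{R+1-m}2)}\; .
\end{gather}
For $j\in I$, consider $\Phi_j^{1/2}S_{ji}-A_{ji}\Phi_i^{1/2}$, where the second
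term is absent if $i\notin I$. The poles at $j=i$ cancel. Hence this expression
is holomorphic in $j$, in the strip $m_0<\re j<m_0+R+1$. Away from the edges,
and for $|\im j|\le CK$, it is bounded by $K^C/i$. Divide $I$ into $O(\ln K)$
intervals, each shorter than its distance from the edges. On each of them,
$O(\ln K)$ terms of the Taylor series in $j$ leave a negligible remainder. So
this part of the matrix has rank $O(\ln^2K)$, up to a negligible norm. The same
holds for $\Lambda_j^{1/2}S_{ji}$ with $i\in I$ and evanescent $j$, by an
expansion in $i$.

We impose the linear conditions which remove these terms of low rank, and those
which remove the uncovered propagating modes. On the resulting subspace, of
codimension $O(B'+B\ln^2K)$, we have
\begin{equation}
\cK[f]=\sum_I\cK_I[\Phi^{1/2}f]+\cK_{\rm ev}[f]\; ,
\end{equation}
up to a negligible multiple of $\|f\|^2$. Here $\cK_{\rm ev}$ is at least twice
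the squared norm of the evanescent part of $f$. It is negligible if that part
vanishes. The remainder cannot change the index, unless some $\cK_I$ has an
extremely small or an extremely large eigenvalue. Since
$-\partial\cK_I/\partial\cE\ge c/K$, this happens only on a set of energies of
negligible measure. All our counting functions are $O(K^2)$, so we can ignore
such sets from now on.

The indices thus differ by at most the codimension. We insert
Eq.~(\ref{blockcount}) in Eq.~(\ref{count}), and apply Poisson summation to
$\sum_m\Phi_m$. This gives the {\em block decomposition}
\begin{gather}
N-\cN=N_{\rm bb}+\sum_I\tN_I+O(B'+B\ln^2K)\; ,\label{decomp}\\
N_{\rm bb}=\frac{\sqrt\cE}{4\pi}\sum_{l\ge1}\frac{J_1(2\pi lm_+)}{l}\; ,
\nonumber
\end{gather}
where $N_{\rm bb}$ is due to the orbits which bounce perpendicular to the
barrier, and $J_1$ is the Bessel function.

We need one more property of this billiard. Its spectrum does not change if $a$
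and $b$ are interchanged, which is a case of the construction in
Ref.~\cite{LPP06}. To see this, fold the half billiard along the cut. One
obtains a pair of functions $(\psi_1,\psi_2)$ on a rectangle with sides $a/2$
and $b/2$, which vanish on two adjacent sides. On the third side, $\psi_1$ obeys
the Dirichlet and $\psi_2$ the Neumann condition. On the fourth side, the same
is true for $\psi_1-\psi_2$ and $\psi_1+\psi_2$. The map
$(\psi_1,\psi_2)\to(\psi_1-\psi_2,\psi_1+\psi_2)$ exchanges the roles of these
two sides. \\

We now estimate the number variance. Write $\Delta f=f(\cE+y,s)-f(\cE,s)$, and
introduce the norm
\begin{equation}
\|f\|^2=\iint d\cE\,ds\;w\int_{y_1}^{y_2}\frac{dy}{y^2}\;f(\cE,s,y)^2\; ,
\end{equation}
with $y_1=cK^{2\alpha}$ and $y_2=CK$. Here $w$ is regarded as a smooth function
of $\cE/K^2$ and $s$. Its total mass $\cM=\iint w\,d\cN\,ds$ is of order $K^2$.
Unfolding changes the measure $d\cE\,dy/y^2$ into $d\cN\,dL/L^2$, up to a factor
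$1+o(1)$. Hence Eq.~(\ref{main}) follows if we show that
\begin{equation}
\|\Delta(N-\cN)\|^2\le\Big(\frac12+o(1)\Big)\,\cM\,\ln K^{1-2\alpha}\; .
\label{goal}\end{equation}
Terms of norm $O(K)$ do not matter. A function bounded by $d$ has a squared norm
$O(d^2K^2/y_1)$, so errors smaller than $K^\alpha$ are of this kind. So is
$\Delta N_{\rm bb}$. Up to $O(1)$, the function $N_{\rm bb}$ is of order
$\sqrt K$ times a periodic function of $m_+$ with Fourier coefficients
$l^{-3/2}$, and $\sum_ll\cdot l^{-3}$ converges. We fix small numbers
$\epsilon>0$ and $0<\beta<\alpha/10$.

Consider first a single block, with $m_0$ of order $K$. Its phases are
$\sqrt{x-s\nu_m}$, with $x=\cE-sm_0^2$. They are not periodic in $x$, but they
can be made so. Let $\lambda_0\ge cK^{1+\beta}R$, which means that the block is
at least of order $K^\beta R$ modes below threshold. Put
$\omega=1/(2\sqrt{\lambda_0})$ and $Y=\lambda_0K^{-3\beta/4}$, and let $P$ be
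the multiple of $2\pi/\omega$ closest to $\lambda_0K^{-\beta/2}$. We define
\begin{equation}
\varphi(\lambda)=\sqrt{\lambda_0}+\omega(\lambda-\lambda_0)
+\sum_{l=-\infty}^\infty(\theta\,Q)(\lambda-lP)\; .
\end{equation}
Here $Q$ is a Taylor polynomial of high, fixed degree of
$\sqrt\lambda-\sqrt{\lambda_0}-\omega(\lambda-\lambda_0)$ at $\lambda_0$. The
function $\theta$ is the indicator of $[\lambda_0,\lambda_0+P]$, convolved with
a Gaussian of width $Y$. For $|\im\lambda|\le Y$ we have
$\varphi'/\omega-1=O(P^2/\lambda_0Y)=O(K^{-\beta/4})$. Thus
Eqs.~(\ref{periodic}) and (\ref{cond}) hold.

The difference $\varphi-\sqrt\lambda$ is negligible on this period, except
within $K^{-\beta/8}P$ of its ends. The shifts $s\nu_m$ and $y$ are much smaller
than that distance. Hence the block agrees with the periodic model, up to a
negligible displacement of its levels, on a window of $x$ which fills a fraction
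$1-o(1)$ of the period. We cover the energy range by such windows.

In each window, $w$ is a function of $s$ alone, up to $o(1)$. This function is
bounded above by a positive mixture of Gaussians of fixed widths, whose mass is
larger by at most $\epsilon$. Since the integrand in Eq.~(\ref{model}) is
non-negative, we can apply that equation, with
$\delta_0=\min(P/n,K^{-\beta}y_1)$. Let $n_I$ be the total number of levels in
the windows used, and let $\cM_I=\iint w\,d\bar N_I\,ds$. The contribution of
these windows satisfies
\begin{equation}
\|\Delta\tN_I\|^2\le Cn_I\ln K\; .
\label{crude}\end{equation}
If $R\ge K^{1-2\alpha+2\beta}$, then $\delta_0=P/n$, and we get the sharper
bound
\begin{equation}
\|\Delta\tN_I\|^2\le\Big(\frac12+o(1)\Big)(\cM_I+\epsilon n_I)\ln R\; .
\label{sharp}\end{equation}

Next we show that separated blocks are orthogonal. Let $I$ lie below $I'$, with
a gap of at least $K^{4\beta}$ modes, centered at a point $m_*$ of order $K$.
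We allow smooth cutoffs in the weight, which vary on the relative scale
$K^{-3\beta}$ and keep both blocks at least $K^{1-3\beta}$ modes below
threshold. Along the complex lines
\begin{equation}
(\cE,s)\to(\cE+m_*^2\tau,\;s+\tau)
\label{line}\end{equation}
we have $\im\Phi_m^2=(m_*^2-m^2)\,\im\tau$. Thus $\ln F_I$, and the complex
conjugate of $\ln F_{I'}$, continue to holomorphic functions for $\im\tau>0$.
Both are bounded by $CK|\ln[1-\exp(-cK^{4\beta}\,\im\tau)]|$. Extend the weight
to $0<\im\tau<K^{-7\beta/2}$ by a Taylor polynomial of high degree in
$\im\tau$, and apply Stokes' theorem. The upper boundary and the area term are
negligible, so the weighted integral of the product is negligible. For the
product $\ln F_I\ln F_{I'}$, the same follows from a shift of $\cE$ alone. Real
displacements by $y$ do not affect the argument. Hence the scalar product of
$\Delta\tN_I$ and $\Delta\tN_{I'}$ is negligible.

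The same holds for certain blocks of the two descriptions related by
$a\leftrightarrow b$. We mark the second description by a prime. Its phases are
$\Phi_m'^2=\pi^2(\cE-\pi^2m^2)/s$, and its threshold is $m_+'=\sqrt\cE/\pi$. By
a partition of unity, we may assume that $w$ has a small support. We can then
fix $m_1$ and $m_1'$ such that $m_1/m_+$ and $m_1'/m_+'$ stay between
$2^{-1/2}-2\epsilon$ and $2^{-1/2}-\epsilon$. Choose
$m_*=m_1+\lfloor\epsilon m_1/4\rfloor$. Along the lines~(\ref{line}),
$\im\Phi_m'^2$ has the sign of $sm_*^2+\pi^2m^2-\cE$, which is negative for
$m\le m_1'$. Therefore the functions
\begin{equation}
\Delta_<=\Delta\tN_{[1,m_1]}\; ,\qquad \Delta_<'=\Delta\tN'_{[1,m_1']}
\end{equation}
are orthogonal, up to a negligible error. Physically, they describe disjoint
ranges of directions.

It remains to choose the blocks above $m_1$. Let $R_0$ and $R$ be powers of two,
of order $K^{1-4\beta}$ and $K^{1-2\alpha+9\beta}$. We take $m_1$ to be a
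multiple of $R_0$, and divide the higher modes into dyadic intervals of length
$R_0$. Each of these gets a smooth cutoff $\kappa_I(m_+)$. It equals one if the
block is at least $2K^{1-3\beta}$ modes below threshold, and zero if it is less
than $K^{1-3\beta}$ modes below. The modes with $\kappa_I=0$ are covered by
shorter dyadic intervals, whose length is of order $K^{-\beta}$ times their
distance from threshold. This leaves $O(K^\beta)$ modes uncovered. We use the
same blocks at $\cE$ and at $\cE+y$. The error in Eq.~(\ref{decomp}) is
$O(K^{4\beta}\ln^2K)$, which is smaller than $K^\alpha$.

Call the shorter blocks {\em grazing}, together with the parts
$(1-\kappa_I)\Delta\tN_I$ of the blocks with $0<\kappa_I<1$. At any energy there
are $O(K^\beta\ln K)$ of them. The grazing blocks at a distance of order $d$
from threshold have $\lambda_0$ of order $Kd$. Together they account for
$\sum_In_I=O(K^{3/2}d^{1/2})$ levels, and $d\le CK^{1-3\beta}$. By
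Eq.~(\ref{crude}) and the Schwarz inequality, the sum of all grazing terms has a
squared norm $O(K^{2-\beta/2}\ln^2K)$, and can be dropped.

We bisect each block of length $R_0$ repeatedly, down to the length $R$. From
each of the final blocks we remove the lowest $2\lceil K^{4\beta}\rceil$ modes.
By Eq.~(\ref{decomp}), applied to two coverings which differ only in that
block, each bisection or removal changes $\sum_I\tN_I$ by $O(K^{4\beta})$. In
one generation there are $O(K/R)$ such changes. Each is a combination of
functions $\tN_I$ from inside its block, so those from non-adjacent blocks are
orthogonal. Their sum has a squared norm
\begin{equation}
O\Big(\frac KR\;K^{8\beta}\;\frac{K^2}{y_1}\Big)=O(K^{2-\beta})\; .
\end{equation}
As there are $O(\ln K)$ generations, these terms can be dropped as well.

Let $\Delta_>$ be the sum of $\Delta\tN_I$ over the trimmed blocks, each with
the cutoff of its ancestor. These blocks are orthogonal to each other, and to
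$\Delta_<$. The modes above $m_1$ carry the fraction
$1-(2/\pi)\arcsin(m_1/m_+)=1/2+O(\epsilon)$ of the level density. Since
$\sum_In_I=O(K^2)$, Eq.~(\ref{sharp}) gives
\begin{equation}
\|\Delta_>\|^2\le\Big(\frac14+O(\epsilon)\Big)\,\cM\ln R\; .
\label{half}\end{equation}
The term $\epsilon n_I$ is harmless also for a weight of small support, because
the excess mass of the Gaussians can be chosen after that weight is fixed. The
passage to the primed description rescales $\cE$ and $y$ by the same factor, and
preserves the form of the norm. After widening the range of $y$ by constant
factors, we obtain Eq.~(\ref{half}) for $\Delta_>'$, too.

Up to terms of norm $O(K)$, we now have
\begin{equation}
\Delta(N-\cN)=\Delta_<+\Delta_>=\Delta_<'+\Delta_>'\; .
\end{equation}
The scalar product with $\Delta_<$ shows that
$\|\Delta_<\|\le\|\Delta_>'\|+O(K)$. Consequently,
\begin{equation}
\|\Delta(N-\cN)\|^2\le\Big(\frac12+O(\epsilon)\Big)\,\cM\,
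\ln K^{1-2\alpha+9\beta}\; .
\end{equation}
Since $\epsilon$ and $\beta$ are arbitrarily small, this proves
Eqs.~(\ref{goal}) and (\ref{main}).

The result has a consequence for individual billiards. Take a weight of product
form, and let $X(\cN_0,b/a)$ be the logarithmic mean in Eq.~(\ref{main}),
calculated with the energy average alone. The weight for $b/a$ is arbitrary, so
Fatou's lemma gives
\begin{equation}
\liminf_{\cN_0\to\infty}X(\cN_0,b/a)\le\frac12
\end{equation}
for almost every aspect ratio. In particular, if $\Sigma^2(L)/L$ converges to
the same value $\chi$ for all windows $L=\cN_0^{\alpha'}$ with $0<\alpha'<1/2$,
then $\chi\le1/2$. \\

We obtained a logarithmic sum rule for a perturbation of rank one, and combined
it with a decomposition of the level counting function into blocks of modes. For
the barrier billiard, this turns the numerical estimate of Ref.~\cite{GW03} into
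a rigorous upper bound with the predicted constant. The bound covers all windows
which grow like a power of the level number, including those dominated by
multiple diffraction. The factor $1/2$ comes from the determinants in
Eq.~(\ref{quarter}), and no periodic orbit enters its derivation.

We have not proved that $\chi=1/2$. The sum rule itself is an asymptotic
equality, but Eq.~(\ref{amgm}) replaces the geometric mean of the residues $c_r$
by their arithmetic mean. A lower bound along these lines would require, in
particular, that the two means do not differ by a power of $K$. Our result is
also restricted to logarithmic means. It does not cover windows of fixed length,
a prescribed aspect ratio, other barrier heights, or the $\pi/5$ triangle of
Ref.~\cite{GW03}.

\end{document}
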